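\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{pdfborder = {0 0 0}}

\newtheorem{THM}{Theorem}
\newtheorem{Lemma}[THM]{Lemma}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\SI}{\mathbb{S}_{\infty}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A length-area proof of Neel's criterion]{A length-area proof of Neel's criterion for the Dirichlet problem at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neel proved, using Brownian motion, that the Dirichlet problem at infinity on a Cartan-Hadamard surface is solvable if the polar angle has finite energy near infinity, and hence under every upper radial curvature bound that forces transience. We give a half-page proof. The length-area inequality shows that the polar angle extends continuously to the conformal boundary, and the solution is then a Poisson integral. With a weight inserted, the same proof shows that it suffices for Doyle's transience condition to hold in every arc of directions.
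\end{abstract}

\maketitle

\section{Introduction}

A transient Cartan-Hadamard surface has two natural boundary circles, one defined by its geodesic rays and the other by its conformal structure. The Dirichlet problem at infinity is posed on the first, while the Poisson integral solves the Dirichlet problem on the second. A continuous map from the second circle to the first, compatible with convergence from the interior, lets us carry boundary data from one problem to the other. We show that the hypothesis of the main theorem of Neel \cite{Neel} produces such a map directly.

\subsection{Basic definitions}
Throughout, $M$ is a Cartan-Hadamard surface, that is, a smooth, complete, simply connected Riemannian surface with Gauss curvature $K\leq 0$. Fix $p\in M$. In geodesic polar coordinates $(r,\theta)\in(0,\infty)\times\bS^1$ about $p$, the metric is
\[
dr^2+J(r,\theta)^2\,d\theta^2 ,
\]
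where $J$ is smooth and positive. The circle at infinity $\SI(M)$ is the set of rays from $p$, which we identify with $\bS^1$ through $\theta$. It compactifies $M$, with $x_i\to\theta_0\in\SI(M)$ meaning that $r(x_i)\to\infty$ and $\theta(x_i)\to\theta_0$. The \emph{Dirichlet problem at infinity} (DPI) is \emph{solvable} if every continuous function $g$ on $\SI(M)$ has exactly one continuous extension to $M\cup\SI(M)$ that is harmonic on $M$.

\subsection{Previous work in arbitrary dimensions}
Anderson \cite{Anderson} and Sullivan \cite{Sullivan} solved the DPI on Cartan-Hadamard manifolds of pinched negative curvature. Hsu \cite{Hsu} and Ji \cite{Ji} allow the upper curvature bound to decay or the lower bound to diverge, at suitably related rates. Examples of Ancona \cite{Ancona} show that in dimension three the upper bound $K\leq-1$ alone is not enough.

\subsection{Previous work for surfaces}
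In dimension two an upper bound does suffice. Hsu and Kendall \cite{HsuKendall} treated $K\leq -c/r^2$ for large $r$. Neel \cite{NeelEarlier} reached Milnor's \cite{Milnor} transience condition $K\leq-(1+\eps)/(r^2\log r)$, and then proved Theorems \ref{THM:Main} and \ref{THM:Radial} below in \cite{Neel}. Among later analytic results, Cortissoz \cite{Cortissoz} handles warped products by separation of variables. Cortissoz and Urquijo Novella \cite[Theorem 3]{CU} give a sufficient condition on surfaces with a pole, not necessarily Cartan-Hadamard, which also covers Milnor's bound.

The only earlier proof of Theorem \ref{THM:Main} known to us is Neel's. It first translates solvability into a statement about the angular part of Brownian motion. It then uses uniformization to construct an equilibrium measure on a segment of a ray, and estimates Brownian motion started from that measure by It\^o's formula and integration by parts against a Green's function. A further ``corralling'' argument passes to arbitrary starting points.

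\subsection{Summary of results}
Our main purpose is to give a short proof of the following theorem.

\begin{THM}[{Neel \cite[Theorem 1]{Neel}}]\label{THM:Main}
The DPI on $M$ is solvable if
\begin{equation}\label{Eqn:Hypo}
\int_{\bS^1}\int_1^\infty\frac{dr\,d\theta}{J(r,\theta)}<\infty .
\end{equation}
\end{THM}

In \cite{Neel} the hypothesis is that, for all $\theta_0$ and all $\beta\in(0,\pi)$, the same integral taken over $\{r>\alpha,\ |\theta-\theta_0|<\beta\}$ tends to $0$ as $\alpha\to\infty$. That condition implies \eqref{Eqn:Hypo}, because two arcs cover $\bS^1$ and $1/J$ is bounded on compact annuli. The converse holds by dominated convergence.

The proof, in Section \ref{Sect:Main}, uses uniformization, the Cauchy-Schwarz inequality and the Poisson integral. The observation that \eqref{Eqn:Hypo} is the energy of $\theta$ is Neel's. The idea that a monotone function of finite energy in the plane is controlled by its oscillation on well-chosen circles is classical. It goes back to Lebesgue \cite{Lebesgue}, and is familiar as the Courant-Lebesgue lemma \cite{Courant} and as Wolff's lemma \cite[Chapter 2]{Pommerenke}. Our contribution is to apply it to $\theta$ at the conformal boundary, where the required monotonicity comes from the fact that $\theta$ is constant along rays.

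As in \cite{Neel}, the optimal radial curvature bound follows at once; see Section \ref{Sect:Radial}.

\begin{THM}[{Neel \cite[Theorem 8]{Neel}}]\label{THM:Radial}
Let $M^*$ be a transient, radially symmetric Cartan-Hadamard surface with curvature $K^*(r)$. If $K(r,\theta)\leq K^*(r)$ for all $r$ and $\theta$, then the DPI on $M$ is solvable.
\end{THM}

The method also gives more. Put
\[
\Lambda(\theta)=\int_1^\infty\frac{dr}{J(r,\theta)}\in(0,\infty] ,
\]
so that \eqref{Eqn:Hypo} says that $\Lambda$ is integrable. Doyle \cite{Doyle} showed that $M$ is transient if $\{\Lambda<\infty\}$ has positive Lebesgue measure. In Section \ref{Sect:Flats} we prove that the local form of his condition solves the DPI.

\begin{THM}\label{THM:Doyle}
The DPI on $M$ is solvable if $\{\Lambda<\infty\}$ meets every nonempty open arc of $\bS^1$ in a set of positive Lebesgue measure.
\end{THM}

The proofs of Theorems \ref{THM:Main} and \ref{THM:Doyle} do not use the sign of $K$. They apply to any surface with a pole, compactified by polar coordinates as above.

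\section{Background results}

We use the uniformization theorem (see \cite[Chapter 10]{Ahlfors}, and \cite{Chern} for isothermal coordinates) in the following form.

\begin{THM}[Uniformization]\label{THM:Unif}
For any smooth, noncompact, simply connected Riemannian surface and any point $p$ on it, there are $a\in\{0,1\}$ and a conformal diffeomorphism of the surface onto
\[
\Omega=\{z\in\bC:|z|>a\}\cup\{\infty\}
\]
that takes $p$ to $\infty$.
\end{THM}

This is the usual alternative of the plane or the disk, with $p$ placed at the origin and followed by $z\mapsto1/z$. It lets us treat both cases together. Recall that in dimension two, harmonicity and the Dirichlet integral are conformally invariant.

The only estimate we need is the classical length-area lemma. We write $dA$ for Euclidean area.

\begin{Lemma}\label{Lem:LA}
Let $f\geq0$ be a Borel function that is square integrable on a disk $\{|z-\xi|<\tau\}$, and let $L(t)=\int_{|z-\xi|=t}f\,|dz|$. Then $\liminf_{t\to0}L(t)=0$.
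\end{Lemma}

\begin{proof}
By Cauchy-Schwarz, $L(t)^2\leq2\pi t\int_{|z-\xi|=t}f^2\,|dz|$. Hence
\[
\int_0^\tau L(t)^2\,\frac{dt}{t}\leq2\pi\int_{|z-\xi|<\tau}f^2\,dA<\infty ,
\]
whereas $\int_0^\tau dt/t=\infty$.
\end{proof}

\section{Solvability of the DPI on a surface}

\subsection{The criterion in terms of $J$}\label{Sect:Main}
Identify $M$ with $\Omega$ by Theorem \ref{THM:Unif}, so that $p=\infty$ and $\partial\Omega=\{|z|=a\}$. The conditions $r\to\infty$ and $|z|\to a$ are then equivalent, since each means leaving every compact subset of $M$. We write $\nabla_0$ for the Euclidean gradient.

\begin{proof}[Proof of Theorem \ref{THM:Main}]
On $M$ we have $|\nabla\theta|=1/J$ and $d(\area)=J\,dr\,d\theta$, so conformal invariance gives
\begin{equation}\label{Eqn:Energy}
\int_{\{r>1\}}|\nabla_0\theta|^2\,dA=\int_{\bS^1}\int_1^\infty\frac{dr\,d\theta}{J}<\infty .
\end{equation}

\emph{Step 1: $\theta$ extends continuously to $\partial\Omega$.} Fix $\xi\in\partial\Omega$, and let
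\[
U_t=\Omega\cap\{|z-\xi|<t\},\qquad C_t=\Omega\cap\{|z-\xi|=t\}.
\]
The geodesic from a point of $U_t$ to $p=\infty$ must cross $C_t$, and $\theta$ is constant along it. Thus
\begin{equation}\label{Eqn:Mono}
\theta(U_t)\subset\theta(C_t).
\end{equation}
Since $C_t$ is a circle or a single circular arc, it follows that
\[
\diam\theta(U_t)\leq\int_{C_t}|\nabla_0\theta|\,|dz| .
\]
For small $t$ we have $U_t\subset\{r>1\}$. So by \eqref{Eqn:Energy}, Lemma \ref{Lem:LA} applies to $f=|\nabla_0\theta|$, extended by zero outside $\Omega$. The right side is therefore arbitrarily small for suitable $t$, and so $\theta$ has a limit $F(\xi)\in\bS^1$ at $\xi$. The resulting extension is continuous, because $F(\xi')\in\overline{\theta(U_t)}$ whenever $\xi'\in\partial\Omega$ and $|\xi'-\xi|<t$.

\emph{Step 2: the Poisson integral solves the DPI.} If $a=0$, every ray would converge to $z=0$, and every direction would equal $F(0)$. Hence $a=1$, and $\Omega$ is the unit disk in the coordinate $1/z$. Given a continuous $g$ on $\SI(M)$, let $u$ be the Poisson integral of $g\circ F$. Then $u$ is harmonic on $M$. Also, $u-g\circ\theta$ extends continuously to $\{1\leq|z|\leq2\}$ and vanishes on $\{|z|=1\}$. Therefore $u-g\circ\theta\to0$ uniformly as $r\to\infty$, which says that $u$ takes the boundary values $g$ on $\SI(M)$. The difference of two solutions is harmonic and tends to $0$ at infinity, so it vanishes by the maximum principle.
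\end{proof}

\subsection{Flats}\label{Sect:Flats}
If $K$ vanishes along a ray, then $J=r$ there and $\Lambda$ is infinite in that direction. Theorem \ref{THM:Main} permits such rays provided that $\Lambda$ remains integrable; see \cite[Section 3.2]{Neel}. We can dispense with integrability by giving little weight to directions in which $\Lambda$ is large. The weight is suggested by the electrical reading of Doyle's condition, in which $\Lambda$ is the resistance of a ray.

\begin{proof}[Proof of Theorem \ref{THM:Doyle}]
Let $w=1/(1+\Lambda)$, with $w=0$ where $\Lambda=\infty$. This is a Borel function, and by hypothesis the measure $\nu=w\,d\theta$ gives positive mass to every nonempty open arc. Set $f=w(\theta)|\nabla_0\theta|$ on $\Omega\setminus\{\infty\}$ and $f=0$ outside $\Omega$. In place of \eqref{Eqn:Energy} we have
\[
\int_{\{r>1\}}f^2\,dA=\int_{\{\Lambda<\infty\}}\frac{\Lambda}{(1+\Lambda)^2}\,d\theta\leq2\pi .
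\]
Fix $\xi\in\partial\Omega$. The set $\theta(C_t)$ is connected, so it is an arc, possibly a point or all of $\bS^1$. By the one-dimensional change of variables formula,
\[
\nu\bigl(\theta(C_t)\bigr)\leq\int_{C_t}f\,|dz| .
\]
Lemma \ref{Lem:LA} now gives $t_n\to0$ with $\nu(\theta(C_{t_n}))\to0$.

For any $\delta>0$, cut $\bS^1$ into finitely many open arcs of length less than $\delta/2$. Every arc of length at least $\delta$ contains one of them, so the masses of such arcs have a positive lower bound. Hence the length of $\theta(C_{t_n})$ tends to $0$, and by \eqref{Eqn:Mono} the angle $\theta$ has a limit at $\xi$. The rest of the proof of Theorem \ref{THM:Main} applies unchanged.
\end{proof}

For an example, take a smooth function $\psi\geq0$ on $\bS^1$ and a smooth convex function $\eta$ on $[0,\infty)$ with $\eta=0$ on $[0,1]$ and $\eta(r)/r^2\to1$. Then
\[
J(r,\theta)=r+\psi(\theta)\eta(r)
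\]
defines a complete smooth metric on $\bR^2$ with $K=-\psi\eta''/J\leq0$, and $\Lambda$ is finite exactly where $\psi>0$. If the zero set of $\psi$ contains no open arc, Theorem \ref{THM:Doyle} solves the DPI. This zero set may be a Cantor set of positive measure, in which case \eqref{Eqn:Hypo} fails.

If instead $\psi$ vanishes on an open arc $I$, the DPI is not solvable (compare \cite[Section 4]{Neel}). Indeed, the sector over $I$ is Euclidean. If $u$ is a solution with data $g$, the functions $u(\lambda r,\theta)$ are harmonic on that sector and converge locally uniformly to $g(\theta)$ as $\lambda\to\infty$. This forces $g''=0$ on $I$. So the condition of Theorem \ref{THM:Doyle} is necessary and sufficient within this family.

\subsection{Radial curvature bounds}\label{Sect:Radial}
Write the metric of $M^*$ as $dr^2+J^*(r)^2\,d\theta^2$. By Milnor \cite{Milnor}, $M^*$ is transient if and only if $\int_1^\infty dr/J^*<\infty$.

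\begin{proof}[Proof of Theorem \ref{THM:Radial}]
Fix $\theta$, and let primes denote derivatives in $r$. The Jacobi equations $J''=-KJ$ and $(J^*)''=-K^*J^*$ give
\[
\bigl(J'J^*-J(J^*)'\bigr)'=(K^*-K)JJ^*\geq0 .
\]
Both $J$ and $J^*$ have value $0$ and derivative $1$ at $r=0$, so $J/J^*$ starts at $1$ and is nondecreasing. Thus $\Lambda(\theta)\leq\int_1^\infty dr/J^*<\infty$ for every $\theta$, and Theorem \ref{THM:Main} applies.
\end{proof}

This comparison is made one ray at a time. By Theorem \ref{THM:Doyle}, it is therefore enough to have the curvature bound along a set of rays of positive measure in every open arc, and $M^*$ may depend on the ray.

\section{DPI and the Martin boundary}

When $a=1$, the Martin compactification of $M$ is the closed disk $\overline{\Omega}$. Under the hypothesis of any of Theorems \ref{THM:Main}--\ref{THM:Doyle}, the map $F$ is thus a continuous map from the Martin boundary to $\SI(M)$ that extends the identity of $M$. It is onto, since the ray with direction $\theta_0$ accumulates at some $\xi\in\partial\Omega$, and then $F(\xi)=\theta_0$.

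Neel \cite[Theorem 3]{Neel} obtains this surjection as a consequence of solvability of the DPI, whereas we construct it first and deduce solvability. Our argument does not address whether $F$ is injective. Curvature conditions ensuring that it is are given in \cite[Theorem 4]{Neel}.

\end{document}
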